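\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dconv}{\stackrel{\mathrm d}{\rightarrow}}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\DG}{\Delta_{(i)}/G/1}

\title{A phase transition for the busy periods\\ of finite-pool queues with heavy-tailed services}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\DG$ queue, in which $n$ customers draw their arrival times independently from a common density, when the load touches one at a single instant. The service times have tail index $\alpha\in(1,2)$, and the density falls away from its peak like $|t|^\beta$ for some $\beta>0$. We prove that the scaled queue length converges to a reflected $\alpha$-stable process with a power drift, and we find the joint limit of \emph{all} busy periods. There is a phase transition at $\alpha\beta=1$. If $\alpha\beta>1$, the ranked busy periods converge to the ranked excursion lengths of the limit process. If $\alpha\beta\le1$, these excursions cannot be ranked, and the ranked busy periods converge, on a larger scale, to the points of a Poisson process. In both cases the convergence holds in $\ell^p$ exactly when $p>1+(\alpha-1)/\max\{1,\alpha\beta\}$. We also find the precise asymptotics of the probability that a large head start fails to produce the longest busy period. For exponential arrivals this settles two conjectures of Bet, van der Hofstad and van Leeuwaarden.
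\end{abstract}

\section{Introduction}
In the $\DG$ queue a single server attends to a pool of $n$ customers, each of whom arrives once, at a time sampled independently of the others. The model was studied by Louchard \cite{Lou} and by Honnappa, Jain and Ward \cite{HJW}. It has no steady state, and its behavior depends on the maximal load. We consider the critical case, in which this maximum equals one. The corresponding regime of the $M_t/M_t/1$ queue was analyzed in \cite{MM}.

For exponential arrival times and service times of finite variance, Bet, van der Hofstad and van Leeuwaarden \cite{BHL1} proved that the critical queue converges to a reflected Brownian motion with parabolic drift. They also treated flatter peaks for an approximating queue. Bet \cite{Bet} extended the Brownian limit to general arrival densities that peak at the origin. The closest work to ours is \cite{BHL2}. There the arrival times are exponential, the service times have tail index $\alpha\in(1,2)$, and the limit is a reflected $\alpha$-stable process with parabolic drift.

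These theorems describe a window of length $o(n)$, in which only a vanishing fraction of the pool arrives, and they yield the limit of the first busy period. They do not tell whether a longer busy period comes later. The last section of \cite{BHL2} conjectures that the excursions of the stable limit can be ranked by length, and that after a large head start the first busy period is among the longest with probability close to one.

In this paper we extend the limit theorem of \cite{BHL2} to general arrival densities, with a peak of any order $\beta>0$, either at the start of the arrivals or in their midst. We then determine the joint limit of all busy periods over the entire life of the queue. The answer depends on $\alpha\beta$, for the following heuristic reason. At rescaled time $t$ the limit process drifts down at a speed of order $t^\beta$, so an excursion of length one requires a jump of order $t^\beta$. Such jumps occur at rate $t^{-\alpha\beta}$, which is integrable at infinity only when $\alpha\beta>1$. In that case, which includes exponential arrivals, the long busy periods lie in the critical window, and we prove both conjectures. When $\alpha\beta\le1$ the long busy periods lie outside the window, and each is caused by a single customer.

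The first regime is the analogue of Aldous' theorem for critical random graphs \cite{Ald}, whose heavy-tailed versions include \cite{Jos,CKG}. In those models components are found in size-biased order, which forces the large ones to appear early. Here large jobs have no tendency to arrive early, and we use a direct count of long busy periods instead. The second regime rests on the classical principle that a large job $S$ in a queue with load $\rho<1$ starts a busy period of length about $S/(1-\rho)$ \cite{DMT,Zwa}. See \cite{Jan} for a similar phenomenon in subcritical random graphs.

\section{Description of the model}
Let $(T_i)_{i\le n}$ be i.i.d.\ with density $f$, and let $(S_i)_{i\le n}$ be i.i.d., positive and independent of the $T_i$. Customer $i$ arrives at time $nT_i$ and requires $S_i$ units of service. The server works at unit speed, in order of arrival. We choose the unit of time so that $\E[S]=1$. The load at time $nt$ is then $f(t)$. Put
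\[
g(t)=1-f(t),\qquad G(t)=\int_0^tg(s)\dd s,\qquad V(y)=\E\big[e^{-S/y}-1+S/y\big],\qquad \bar F(y)=\PP(S>y).
\]
We make two assumptions throughout.

\medskip\noindent\textbf{(S)} The function $V$ is regularly varying at infinity with index $-\alpha$, where $\alpha\in(1,2]$.

\medskip\noindent For $\alpha<2$ this is equivalent to regular variation of $\bar F$ with index $-\alpha$, as assumed in \cite{BHL2}, and then
\begin{equation}\label{tail}
\bar F(y)\sim c_\alpha V(y),\qquad c_\alpha=\frac{\alpha-1}{\Gamma(2-\alpha)};
\end{equation}
see \cite[Theorem 8.1.6]{BGT}. The case $\alpha=2$ is the domain of attraction of the normal law. We include it where it requires no extra work.

\medskip\noindent\textbf{(T)} We have $f\le1$, the function $g$ is regularly varying at $0+$ with index $\beta>0$, and $\inf_{|t|>\delta}g(t)>0$ for every $\delta>0$. Moreover, one of the following holds.
\begin{itemize}
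\item[(B)] \emph{Boundary peak}: $f=0$ on $(-\infty,0)$. We set $\TT=[0,\infty)$ and allow a \emph{head start} of $h_n$ further customers, present at time $0$, with independent service times distributed as $S$.
\item[(I)] \emph{Interior peak}: $g(-t)/g(t)\to\kappa\in(0,\infty)$ as $t\downarrow0$. We set $\TT=\mathbb R$ and $h_n=0$.
\end{itemize}
Exponential arrivals fall under (B) with $\beta=1$. Normal or lognormal arrivals, shifted so that the mode is at $0$ and scaled to be critical, fall under (I) with $\beta=2$. No continuity of $f$ is needed away from the peak. We write $\gamma=\beta+1$, and all times are restricted to $\TT$.

For an interval $J$, let $A_n(J)$ be the number of customers from the pool who arrive in $J$, and $\Sigma_n(J)$ their total service time. The net input process $X_n$ is defined by
\[
X_n(t)-X_n(s)=\Sigma_n((s,t])-(t-s),\qquad s<t,
\]
where $X_n(0)$ is the total service time of the $h_n$ initial customers. For a function $x$ on $\TT$, put $\underline x(t)=0\wedge\inf_{0\le s\le t}x(s)$ in case (B) and $\underline x(t)=\inf_{s\le t}x(s)$ in case (I), and let $\phi(x)=x-\underline x$. The workload is $W_n=\phi(X_n)$. We denote by $Q_n(t)$ the number of customers in the system.

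Choose the time scale $k_n$ and the space scale $a_n$ as a solution of
\begin{equation}\label{scales}
a_n=nG(k_n/n),\qquad k_nV(a_n)=1.
\end{equation}
We show in Section~\ref{sec:scales} that a solution exists, with $k_n=n^{\alpha\beta/(\alpha\beta+\alpha-1)+o(1)}$ and $a_n=k_n^{1/\alpha+o(1)}$. Set $\mathbf X_n(t)=X_n(k_nt)/a_n$, and define $\mathbf W_n$ and $\mathbf Q_n$ in the same way. Let $Y$ be the spectrally positive stable process indexed by $\TT$ with $Y(0)=0$ and $\E[e^{-\theta Y(1)}]=e^{\theta^\alpha}$. For $q\ge0$, with $q=0$ in case (I), put
\[
Z(t)=q+Y(t)-D(t),\qquad D(t)=\begin{cases}t^\gamma,&t\ge0,\\-\kappa|t|^\gamma,&t<0.\end{cases}
\]

\begin{theorem}[Scaling limit for general arrivals]\label{th:process}
If $h_n/a_n\to q$, then
\[
(\mathbf X_n,\mathbf W_n,\mathbf Q_n)\dconv(Z,\phi(Z),\phi(Z)),
\]
with the $J_1$ topology on the first two coordinates and the $M_1$ topology on the third.
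\end{theorem}

For exponential arrivals and $\alpha<2$, the statement about $\mathbf Q_n$ is the limit theorem of \cite{BHL2}, up to normalizing constants.

The busy periods are almost surely the maximal intervals on which $\underline X_n$ is constant. Let $H_n$ be the length of the \emph{initial} busy period, the one started by the head start, with $H_n=0$ if $h_n=0$. Let $L_{n,1}\ge L_{n,2}\ge\cdots$ be the lengths of all other busy periods, followed by zeros. Likewise, an \emph{excursion} of $Z$ is a maximal open interval on which $\underline Z$ is constant. Let $H$ be the length of the excursion starting at $0$ if $q>0$, and $H=0$ if $q=0$. Define
\[
p_c=1+\frac{\alpha-1}{\max\{1,\alpha\beta\}}.
\]

\begin{theorem}[Ranking the excursions]\label{th:rank}
The following hold almost surely.
\begin{itemize}
\item[(a)] If $\alpha\beta>1$, the lengths of the non-initial excursions can be ranked as $\zeta_1\ge\zeta_2\ge\cdots$, and $\sum_j\zeta_j^p<\infty$ if and only if $p>p_c$.
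\item[(b)] If $\alpha<2$ and $\alpha\beta\le1$, the excursion lengths are unbounded.
\end{itemize}
\end{theorem}

For the parabolic drift of \cite{BHL2} we get $p_c=2-1/\alpha$. At $\alpha=2$ this is the exponent $3/2$ known from the critical random graph \cite{JS}.

In the regime of part (b) we need a second pair of scales. Let
\[
\Lambda_n(x)=\int_{|u|\ge k_n}\bar F\big(xg(u/n)\big)f(u/n)\dd u,\qquad m_n=\inf\{x>0:\Lambda_n(x)\le1\},\qquad b_n=nG(m_n/n).
\]
Thus $\Lambda_n(x)$ is the expected number of customers who arrive outside the window and have $S_i/g(T_i)>x$. Let $\Pi_1<\Pi_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. We now state our main result.

\begin{theorem}[Scaling limit of all busy periods]\label{th:main}
Let $p>p_c$.
\begin{itemize}
\item[(a)] If $\alpha\beta>1$ and $h_n/a_n\to q$, then
\[
k_n^{-1}\big(H_n,(L_{n,j})_{j\ge1}\big)\dconv\big(H,(\zeta_j)_{j\ge1}\big)\qquad\text{in }\mathbb R\times\ell^p.
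\]
\item[(b)] If $\alpha<2$, $\alpha\beta\le1$ and $h_n/b_n\to q\in[0,\infty)$, then $m_n/k_n\to\infty$ and
\[
m_n^{-1}\big(H_n,(L_{n,j})_{j\ge1}\big)\dconv\big(q^{1/\gamma},(\Pi_j^{-1/\alpha})_{j\ge1}\big)\qquad\text{in }\mathbb R\times\ell^p.
\]
\end{itemize}
For $p\le p_c$ neither statement holds, because the limit is almost surely not in $\ell^p$.
\end{theorem}

In both regimes the longest busy period has length $n^{1/p_c+o(1)}$. If $\alpha\beta<1$, then $m_n$ is asymptotically determined by $n\bar F(m_n)\int fg^{-\alpha}\to1$; see Lemma~\ref{lem:mn}. On the line $\alpha\beta=1$ a slowly varying correction appears. For instance, in case (B) with $\bar F(y)\sim y^{-\alpha}$ and $g(t)\sim t^{1/\alpha}$, we have $m_n^\alpha\sim(1-1/\alpha)\,n\log n$.

\begin{theorem}[The head start]\label{th:head}
Consider case (B) with $\alpha<2$ and $q>0$.
\begin{itemize}
\item[(a)] If $\alpha\beta>1$ and $h_n/a_n\to q$, then $\PP(L_{n,1}\ge H_n)\to\PP(\zeta_1>H)$, and
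\[
\PP(\zeta_1>H)\sim c_\alpha\,q^{1/\gamma-\alpha}\int_1^\infty\big((s+1)^\gamma-s^\gamma\big)^{-\alpha}\dd s\qquad\text{as }q\to\infty.
\]
\item[(b)] If $\alpha\beta\le1$ and $h_n/b_n\to q$, then $\PP(L_{n,1}\ge H_n)\to1-\exp(-q^{-\alpha/\gamma})$.
\end{itemize}
\end{theorem}

For exponential arrivals, the limiting probability that the first busy period is not the longest is therefore asymptotic to
\[
\frac{3^{1-\alpha}}{2\,\Gamma(2-\alpha)}\;q^{1/2-\alpha}.
\]

\subsection{Outline}
Section~\ref{sec:prelim} determines the scaling constants and proves the counting estimate on which the paper rests. Section~\ref{sec:process} proves Theorem~\ref{th:process}. Section~\ref{sec:window} proves Theorems~\ref{th:rank} and~\ref{th:main}(a), Section~\ref{sec:poisson} proves Theorem~\ref{th:main}(b), and Section~\ref{sec:head} proves Theorem~\ref{th:head}. Section~\ref{sec:disc} lists what remains open.

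\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
For the $J_1$ and $M_1$ topologies we refer to \cite{Whi}. On $\TT$, convergence means convergence on compact intervals whose endpoints are continuity points of the limit. The number $\eta\in(0,\min\{\alpha-1,\beta\})$ may be taken arbitrarily small. Positive constants $c,C$ may depend on $f$, on the law of $S$ and on exponents such as $\eta$ and $p$. Any other dependence is shown by a subscript. For an interval $J$ of length $|J|$ we write
\[
\mu_n(J)=\int_Jf(u/n)\dd u,\qquad d_n(J)=\int_Jg(u/n)\dd u,\qquad M_n(J)=\Sigma_n(J)-\mu_n(J),
\]
so that $\Sigma_n(J)-|J|=M_n(J)-d_n(J)$. We write $Y(J)$ for the increment of $Y$ over $J$. Intervals may be open, closed, half-open or single points.

\subsection{Determining the scaling constants}\label{sec:scales}
We use the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions \cite[Theorems 1.5.2, 1.5.6 and 1.5.11]{BGT}.

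The function $e^{-u}-1+u$ is at least $(u\wedge u^2)/3$. Divided by $u$ it is increasing, and divided by $u^2$ it is decreasing. Hence $yV(y)$ decreases from $1$ to $0$, while $y^2V(y)$ increases, and
\begin{equation}\label{moments}
\E[S^2;S\le y]\le3y^2V(y),\qquad y\bar F(y)\le\E[S;S>y]\le3yV(y).
\end{equation}
In particular $V(\delta y)\le\delta^{-2}V(y)$ for $\delta\le1$, which we use without comment. Potter's bounds, together with $V(y)\le1/y$ for small arguments, give
\begin{equation}\label{potter}
V(ay)\le CV(a)\max\{y^{-\alpha-\eta},y^{-\alpha+\eta}\},\qquad a\ge1,\ y>0.
\end{equation}
Away from the origin, $g$ is bounded above and below. Potter's bounds for $g$ thus give, for every $A\ge1$,
\begin{equation}\label{compare}
g(v)\ge c_A\,g(u)\qquad\text{whenever }0<|u|\le A|v|.
\end{equation}
At least half of any interval $J$ is at distance at least $|J|/4$ from the origin, so
\begin{equation}\label{deficit}
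d_n(J)\ge c\,|J|\,g(|J|/n).
\end{equation}

With $k=1/V(a)$, the system \eqref{scales} reads $aV(a)=G(k/n)/(k/n)$. As $a$ runs through $(0,\infty)$, the left side goes continuously from $1$ to $0$, and the right side from $0$ to $1$. So a solution exists. If $a_n$ stayed bounded along a subsequence, only the right side would tend to zero. Hence $a_n,k_n\to\infty$ and $a_n/k_n\to0$, which forces $k_n/n\to0$. By Karamata's theorem,
\begin{equation}\label{karamata}
k_n\,g(k_n/n)\sim\gamma a_n.
\end{equation}
Taking logarithms in \eqref{scales} and \eqref{karamata} gives the exponents stated after \eqref{scales}. Since $y^2V(y)$ increases, we also have $k_n\le Ca_n^2$.

By \eqref{karamata} and Potter's bounds, $k_ng(k_ns/n)\ge ca_n(|s|\wedge n/k_n)^{\beta-\eta}$ for $|s|\ge1$ and large $n$. Together with \eqref{potter} this gives, for all $x>0$, $|s|\ge1$ and large $n$,
\begin{equation}\label{master}
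k_nV\big(xk_ng(k_ns/n)\big)\le C\max\{x^{-\alpha-\eta},x^{-\alpha+\eta}\}\,\Big(|s|\wedge\frac n{k_n}\Big)^{-(\alpha-\eta)(\beta-\eta)}.
\end{equation}

\subsection{Comparison with Poisson arrivals}
In the \emph{Poisson version} of the model the pool has a Poisson$(n)$ number of customers. We use two standard comparisons.
\begin{itemize}
\item[(P1)] If an event is preserved when customers are added, its probability is at most $C$ times its probability in the Poisson version. This is because $\PP(\mathrm{Poisson}(n)\ge n)\ge c$.
\item[(P2)] The arrivals in an interval $I$, with their service times, can be coupled so that they agree in the two versions with probability at least $1-\mu_n(I)/n$. This is because the total variation distance between $\mathrm{Bin}(n,r)$ and $\mathrm{Poisson}(nr)$ is at most $r$ \cite{BH}.
\end{itemize}
Let $\Sigma_n^z(J)$ be the work brought in $J$ by customers with $S_i\le z$.

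\begin{lemma}[Maximal inequalities]\label{lem:max}
For every bounded interval $I$ and all $y,z>0$, with suprema over subintervals $J\subseteq I$,
\begin{align}
\PP\big(\sup M_n(J)\ge y\big)&\le C\mu_n(I)V(y),\label{max1}\\
\PP\big(\sup(\Sigma_n^z(J)-\mu_n(J))\ge y\big)&\le C\mu_n(I)(z/y)^2V(z),\label{max2}\\
\PP\big(\sup|M_n(J)|\ge y\big)&\le C\mu_n(I)V(y)+\mu_n(I)/n,\label{max3}\\
\PP\big(\sup|Y(J)|\ge y\big)&\le C|I|y^{-\alpha}.\label{max4}
\end{align}
\end{lemma}
\begin{proof}
In the Poisson version $\Sigma_n^z$ has independent increments. By Kolmogorov's inequality and \eqref{moments},
\[
\PP\big(\sup|\Sigma_n^z(J)-\E\Sigma_n^z(J)|\ge y\big)\le4\mu_n(I)\E[S^2;S\le z]/y^2\le12\mu_n(I)(z/y)^2V(z).
\]
Since $\E\Sigma_n^z(J)\le\mu_n(J)$, the bound \eqref{max2} follows from (P1).

Now take $z=y$. The centered contribution of the jobs larger than $y$ is bounded in absolute value, for all $J$, by their total work in $I$ plus its mean. This bound has expectation at most $6\mu_n(I)yV(y)$. By Markov's inequality, $\PP(\sup|M_n(J)|\ge y)\le C\mu_n(I)V(y)$ in the Poisson version. Then (P1) gives \eqref{max1} and (P2) gives \eqref{max3}.

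For $\alpha<2$ the same splitting, applied to the L\'evy measure $\alpha c_\alpha x^{-1-\alpha}\dd x$ of $Y$, gives \eqref{max4}. For $\alpha=2$ it is Kolmogorov's inequality.
\end{proof}

\subsection{Counting long busy periods}
Let $N_n(x,t)$ be the number of busy periods that are longer than $x$ and start outside $(-t,t)$. Let $N_n^z(x,t)$ count only those in which every customer arriving during the first $x$ time units has $S_i\le zg(T_i)$. Let $N(x,t)$ be the number of excursions of $Z$ that are longer than $x$ and start outside $(-t,t)$.

\begin{lemma}[Counting estimate]\label{lem:count}
For $0<x\le t$,
\begin{equation}\label{central}
\PP\big(\text{a non-initial busy period longer than $x$ starts in }[-t,t]\big)\le C\,t\,V\big(xg(x/n)\big).
\end{equation}
For $0<x\le t/2$ and $z>0$,
\begin{align}
\E N_n(x,t)&\le C\int_{|u|\ge t/2}\min\big\{x^{-1},V(xg(u/n))\big\}f(u/n)\dd u,\label{count1}\\
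\E N_n^z(x,t)&\le C(z/x)^2\int_{|u|\ge t/2}V(zg(u/n))f(u/n)\dd u,\label{count2}\\
\E N(x,t)&\le C\int_{t/2}^\infty\min\big\{x^{-1},(xu^\beta)^{-\alpha}\big\}\dd u.\label{count3}
\end{align}
The constant in \eqref{count3} does not depend on $q$.
\end{lemma}
\begin{proof}
If a non-initial busy period starts at $s$ and is longer than $x$, then $J=[s,s+x]$ satisfies $\Sigma_n(J)>x$, that is, $M_n(J)>d_n(J)$. So \eqref{central} follows from \eqref{deficit} and \eqref{max1}, applied to $I=[-t,2t]\cap\TT$.

For the other bounds, partition $\{|u|\ge t\}$ into blocks of length $x$. At most one busy period longer than $x$ starts in a given block. If one does, then $J\subseteq I$, where $I$ is the closed block extended by $x$ to the right. These intervals $I$ lie in $\{|u|\ge t/2\}$ and cover almost every point at most twice. The absolute values of two points of $I$ differ by a factor of at most $3$. By \eqref{compare}, $d_n(J)\ge cxg_I$, where $g_I=\sup_{u\in I}g(u/n)$.

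By \eqref{max1}, the probability that the block contributes to $N_n(x,t)$ is at most $C\mu_n(I)V(xg_I)$. It is also at most $\PP(\Sigma_n(I)>x)\le\mu_n(I)/x$. Since $V$ is decreasing, summing over the blocks gives \eqref{count1}.

If the block contributes to $N_n^z(x,t)$, then $\Sigma_n^{zg_I}(J)-\mu_n(J)\ge cxg_I$. By \eqref{max2} this has probability at most $C\mu_n(I)(z/x)^2V(zg_I)$, which gives \eqref{count2}.

Finally, the left endpoint $s\ne0$ of an excursion satisfies $Z(s-)=\underline Z(s)$. If the excursion is longer than $x$, then $Y(J)\ge D(s+x)-D(s)\ge cx\sup_{u\in I}|u|^\beta$. We bound the probability of this by \eqref{max4} and by $1$, and obtain \eqref{count3}.
\end{proof}

\section{Proof of Theorem \ref{th:process}}\label{sec:process}
\subsection{Net input and workload}
Fix $K\ge1$. Since $k_n/n\to0$, (P2) allows us to use the Poisson version on $[-Kk_n,Kk_n]$. There the input is a rate-one compound Poisson process $\Xi$ with jumps distributed as $S$, run with the clock $\mu_n$. The L\'evy process $Y_n(t)=(\Xi(k_nt)-k_nt)/a_n$ satisfies
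\[
\log\E[e^{-\theta Y_n(1)}]=k_nV(a_n/\theta)\to\theta^\alpha,\qquad\theta>0.
\]
The variables $Y_n(1)$ are tight by the proof of Lemma~\ref{lem:max}, so $Y_n(1)\dconv Y(1)$. For L\'evy processes this implies $Y_n\dconv Y$ in $J_1$ \cite[Corollary VII.3.6]{JaSh}. With $D_n(t)=nG(k_nt/n)/a_n$ we have
\[
\mathbf X_n(t)=\mathbf X_n(0)+Y_n\Big(t-\frac{a_n}{k_n}D_n(t)\Big)-D_n(t).
\]
By regular variation, $D_n\to D$ locally uniformly. The time change is thus continuous, strictly increasing on $[-K,K]$ for large $n$, and converges to the identity. Also $\mathbf X_n(0)\to q$ in probability, by the law of large numbers. Hence $\mathbf X_n\dconv Z$ in $J_1$.

We claim that, jointly,
\begin{equation}\label{joint}
(\mathbf X_n,\underline{\mathbf X}_n)\dconv(Z,\underline Z).
\end{equation}
In case (B) this follows from the continuity of the running infimum. In case (I), let $K'\ge2K$. Suppose that a busy period starts before $-K'k_n$ and is in progress at $-Kk_n$. Then, for some $j\ge0$ and $x=2^{j-1}K'k_n$, it starts in $[-4x,-2x]$ and is longer than $x$. By \eqref{central} and \eqref{master}, this has probability at most $C\sum_j(2^jK')^{1-\alpha+\eta}$, which tends to zero as $K'\to\infty$. Outside this event, $\underline{\mathbf X}_n(t)=\inf_{-K'\le s\le t}\mathbf X_n(s)$ for all $t\ge-K$. The same identity holds for $Z$ with probability tending to one, because $Z(s)\to\infty$ as $s\to-\infty$. Letting $n\to\infty$ and then $K'\to\infty$ proves \eqref{joint}.

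The process $Z$ has no negative jumps, so $\underline Z$ is continuous. Therefore $\mathbf W_n\dconv\phi(Z)$ in $J_1$, jointly with $\mathbf X_n$.

\subsection{Queue length}
We first show that, for every $K$,
\begin{equation}\label{lln}
\sup\big\{|A_n(J)-|J||:\ J\subseteq[-Kk_n,Kk_n],\ |J|\le Ka_n\big\}=\oP(a_n).
\end{equation}
Cover the window by cells of length $\varepsilon a_n$. The number of arrivals in a cell is binomial with mean $(1+o(1))\varepsilon a_n$, uniformly over the cells. By Chernoff's bound, it is within $\varepsilon^2a_n$ of $\varepsilon a_n$ except with probability $2e^{-c_\varepsilon a_n}$. As $k_n\le Ca_n^2$, a union bound shows that the supremum in \eqref{lln} is at most $C_K\varepsilon a_n$ with high probability.

The function $\tau(t)=t+W_n(t)$ is nondecreasing and right-continuous, and a customer who arrives at $t$ leaves at $\tau(t)$. Let $\sigma(u)=\inf\{t:\tau(t)>u\}$ and $R_n(u)=u-\sigma(u)$. Once the initial customers have left,
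\[
\big|Q_n(u)-A_n((\sigma(u),u])\big|\le1,\qquad0\le R_n(u)\le W_n(\sigma(u)).
\]
In case (B), redefine $R_n(u)=X_n(0)$ for $0\le u<X_n(0)$. For these $u$ we have $Q_n(u)=X_n(0)+\oP(a_n)$ uniformly, by \eqref{lln} and the law of large numbers for the initial service times. Since $W_n=\OP(a_n)=\oP(k_n)$ uniformly on every window of length $O(k_n)$ around the origin, \eqref{lln} yields
\[
\sup_{|u|\le Kk_n}|Q_n(u)-R_n(u)|=\oP(a_n).
\]

It remains to treat $\mathbf R_n(t)=R_n(k_nt)/a_n$. The completed graphs of $\tau$ and $\sigma$ are mirror images. Hence the completed graph of $\mathbf R_n$ is the image of the completed graph of $\mathbf W_n$ under the shear
\[
(t,w)\mapsto(t+wa_n/k_n,\;w),
\]
traversed in the same order. In case (B) it is preceded by a horizontal segment of length $X_n(0)/k_n=\oP(1)$.

By Skorokhod's representation theorem we may assume that $\mathbf W_n\to\phi(Z)$ almost surely in $J_1$, and hence in $M_1$. Take parametric representations of the completed graphs that converge locally uniformly. Since $a_n/k_n\to0$, their sheared versions have the same limit, and the horizontal segment shrinks to a point. So $\mathbf R_n\to\phi(Z)$ in $M_1$, which completes the proof.\qed

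\section{Proof of Theorems \ref{th:rank} and \ref{th:main}(a)}\label{sec:window}
\subsection{Busy periods outside the window}
\begin{lemma}[Tail estimate]\label{lem:late}
Let $\alpha\beta>1$, $p>p_c$ and $\varepsilon>0$. Let $\Theta_n(K)$ be the sum of $(L/k_n)^p$ over the lengths $L$ of the busy periods that start outside $(-Kk_n,Kk_n)$. Let $\Theta(K)$ be the sum of the $p$-th powers of the lengths of the excursions that start outside $(-K,K)$. Then
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\PP(\Theta_n(K)>\varepsilon)=0,\qquad\lim_{K\to\infty}\PP(\Theta(K)>\varepsilon)=0.
\]
\end{lemma}
\begin{proof}
Since $p>1+(\alpha-1)/(\alpha\beta)$, we can choose $\theta\in(1/(\alpha\beta),1)$ and then $\eta$ such that
\[
r:=1+\theta(\alpha-1+\eta)<p,\qquad\chi:=\theta(\alpha-\eta)(\beta-\eta)>1.
\]
Let $x\le1$ and $K\ge2$. Insert \eqref{master} into \eqref{count1} and use $\min\{A,B\}\le A^{1-\theta}B^\theta$. This gives
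\[
\E N_n(xk_n,Kk_n)\le Cx^{-r}\int_{|s|\ge K/2}\Big(|s|\wedge\frac n{k_n}\Big)^{-\chi}f(k_ns/n)\dd s\le Cx^{-r}\big(K^{1-\chi}+(n/k_n)^{1-\chi}\big),
\]
where we used $f\le1$ and $\int f(k_ns/n)\dd s=n/k_n$. The case $x=1$ bounds the probability that one of the busy periods in question is longer than $k_n$. The others contribute to $\Theta_n(K)$, in expectation, at most
\[
\int_0^1px^{p-1}\,\E N_n(xk_n,Kk_n)\dd x\le C\big(K^{1-\chi}+(n/k_n)^{1-\chi}\big).
\]
This proves the first claim. In the same way \eqref{count3} gives $\E N(x,K)\le Cx^{-r}K^{1-\chi}$, and the second claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:rank}}
Every excursion is finite, because $Z(t)\to-\infty$ as $t\to\infty$. So the excursions starting in $[-K,K]$ have finite total length. If $\alpha\beta>1$ and $p>p_c$, Lemma~\ref{lem:late} now shows that the $p$-th powers of all excursion lengths are almost surely summable. In particular the lengths can be ranked.

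For the remaining claims, let $\mathcal E(t,x)$, for $t\ge0$ and $x>0$, be the event that
\[
Y(t+x)-Y(t)>(t+2x)^\gamma-t^\gamma+x^{1/\alpha}\quad\text{and}\quad\inf_{0\le v\le x}\big(Y(t+x+v)-Y(t+x)\big)>-x^{1/\alpha}.
\]
On this event $Z>Z(t)$ throughout $[t+x,t+2x]$, so $(t+x,t+2x)$ lies in an excursion. Events belonging to non-overlapping intervals $[t,t+2x]$ are independent. By scaling,
\begin{equation}\label{lower}
\PP(\mathcal E(t,x))=c\,\PP\Big(Y(1)>1+x^{-1/\alpha}\big((t+2x)^\gamma-t^\gamma\big)\Big),
\end{equation}
with $c=\PP(\inf_{0\le v\le1}Y(v)>-1)>0$.

Suppose that $\alpha\beta>1$. Put $x_m=2^{-m\alpha\beta/(\alpha-1)}$, and place $\lfloor2^m/(2x_m)\rfloor$ non-overlapping intervals of length $2x_m$ in $[2^m,2^{m+1}]$. Since $x_m^{1-1/\alpha}2^{m\beta}=1$, the probabilities \eqref{lower} of the associated events are bounded below, uniformly in $m$. By Chebyshev's inequality and the Borel--Cantelli lemma, at least $c2^m/x_m$ of these events occur for all large $m$. The function $x\mapsto x^{p_c}$ is superadditive, so
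\[
H^{p_c}+\sum_j\zeta_j^{p_c}\ge\sum_{m\text{ large}}c\,2^mx_m^{p_c-1}=\sum_{m\text{ large}}c=\infty.
\]
As $\zeta_j\to0$, the sum also diverges for $p<p_c$. This proves (a).

Suppose that $\alpha<2$ and $\alpha\beta\le1$, and fix $x$. Since $\PP(Y(1)>y)\sim c_\alpha y^{-\alpha}$, \eqref{lower} gives $\PP(\mathcal E(2jx,x))\ge c_xj^{-\alpha\beta}$ for $j\ge1$. This is not summable, so infinitely many of these independent events occur. As $x$ is arbitrary, (b) follows.\qed

\subsection{Proof of Theorem \ref{th:main}(a)}
We match busy periods with excursions, in the spirit of \cite{Ald}. The only path property that we need is the following.

\begin{lemma}[No return inside an excursion]\label{lem:touch}
Almost surely, $Z(t-)>\underline Z(t)$ for every $t$ that lies in an excursion.
\end{lemma}
\begin{proof}
If this fails at $t$, there are rationals $r_1<r_2<t<r_3$ in the same excursion with $\inf_{[r_2,r_3]}Z=\underline Z(r_1)$. For fixed rationals,
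\[
\inf_{[r_2,r_3]}Z-\underline Z(r_1)=\big(Z(r_1)-\underline Z(r_1)\big)+\big(Z(r_2)-Z(r_1)\big)+\Big(\inf_{[r_2,r_3]}Z-Z(r_2)\Big).
\]
The three terms are independent and the middle one has a density. So the sum is almost surely nonzero.
\end{proof}

Assume that \eqref{joint} holds almost surely, and measure time in units of $k_n$. We make two observations.
\begin{itemize}
\item[(i)] Every compact subinterval of an excursion lies in a busy period for all large $n$. Indeed, by Lemma~\ref{lem:touch}, $\phi(Z)$ is bounded away from zero on a neighborhood of it.
\item[(ii)] If an open interval lies in a busy period for infinitely many $n$, then it lies in an excursion. Indeed, $\underline{\mathbf X}_n\to\underline Z$ locally uniformly.
\end{itemize}
By (i) and (ii), the endpoints of the busy period containing the midpoint of a given excursion converge to the endpoints of that excursion. Conversely, consider a sequence of busy periods that start in a bounded set and whose lengths are bounded below. Along a subsequence they contain a fixed open interval, so by (ii) they are of the type just described.

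If $q>0$, the initial busy period is matched in this way with the excursion starting at $0$. If $q=0$ in case (B), then $\underline Z(t)<0$ for all $t>0$ by Blumenthal's zero--one law, so $H_n/k_n\to0$ by (ii). Thus $H_n/k_n\to H$ in all cases.

Choose $K$ such that almost surely no excursion starts at $\pm K$. This excludes only countably many values. By the above, the ranked lengths of the non-initial busy periods starting in $[-K,K]$ converge coordinatewise to those of the corresponding excursions. Their sum stays bounded, so the $j$-th length is $O(1/j)$ uniformly in $n$, and the convergence holds in $\ell^p$ for every $p>1$.

Ranking is a contraction in $\ell^p$. So adding the remaining busy periods changes the ranked sequence by at most $\Theta_n(K)^{1/p}$, and adding the remaining excursions changes the limit by at most $\Theta(K)^{1/p}$. By Lemma~\ref{lem:late} we may let $K\to\infty$, which proves the convergence. The claim for $p\le p_c$ is contained in Theorem~\ref{th:rank}(a).\qed

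\section{Proof of Theorem \ref{th:main}(b)}\label{sec:poisson}
In this section $\alpha<2$ and $\alpha\beta\le1$, so that $p_c=\alpha$. The claim for $p\le\alpha$ holds because $\Pi_j/j\to1$ almost surely.

\subsection{The second time scale}
\begin{lemma}[Properties of $m_n$]\label{lem:mn}
We have $m_n/k_n\to\infty$, $m_n/n\to0$ and
\begin{equation}\label{omega}
\omega_n:=\sup_{|u|\ge k_n}m_nV\big(m_ng(u/n)\big)\to0.
\end{equation}
For fixed $x,K>0$,
\begin{equation}\label{intensity}
\Lambda_n(xm_n)\to x^{-\alpha},\qquad\int_{|u|\ge Km_n}V\big(xm_ng(u/n)\big)f(u/n)\dd u\to x^{-\alpha}/c_\alpha.
\end{equation}
Moreover, $n\bar F(m_n)\le C$ and $m_n=n^{1/\alpha+o(1)}$. If $\alpha\beta<1$, then $n\bar F(m_n)\int fg^{-\alpha}\to1$.
\end{lemma}
\begin{proof}
By \eqref{tail}, \eqref{karamata} and Fatou's lemma, for every $x>0$,
\[
\liminf_{n\to\infty}\Lambda_n(xk_n)\ge c_\alpha\int_1^\infty(x\gamma s^\beta)^{-\alpha}\dd s=\infty.
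\]
Hence $m_n/k_n\to\infty$. By \eqref{moments} and \eqref{master}, $\Lambda_n(\delta n)\le C_\delta(n/k_n)^{1-\alpha+\eta}\to0$ for every $\delta>0$, so $m_n/n\to0$. Also by \eqref{master}, $\omega_n\le C(m_n/k_n)^{1-\alpha+\eta}\to0$.

We have $m_ng(u/n)\ge ca_nm_n/k_n\to\infty$ uniformly over $|u|\ge k_n$. By regular variation, $\Lambda_n(xm_n)\sim x^{-\alpha}\Lambda_n(m_n)$. The definition of $m_n$ then forces $\Lambda_n(m_n)\to1$. The second limit in \eqref{intensity} follows from \eqref{tail}, because the range $k_n\le|u|\le Km_n$ contributes at most $C_{x,K}\,\omega_n$.

Finally,
\[
\Lambda_n(m_n)=n\bar F(m_n)\int_{|t|\ge k_n/n}\frac{\bar F(m_ng(t))}{\bar F(m_n)}f(t)\dd t.
\]
The ratio lies between $1$ and $Cg(t)^{-\alpha-\eta}$, and it converges to $g(t)^{-\alpha}$. So the integral is at least $1-o(1)$. It is $n^{o(1)}$, because $\alpha\beta\le1$ and $\eta$ is arbitrary. If $\alpha\beta<1$, it tends to $\int fg^{-\alpha}$ by dominated convergence. This gives the remaining claims.
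\end{proof}

\subsection{Early busy periods and tightness}
By Karamata's theorem, $b_n\sim m_ng(m_n/n)/\gamma$. In case (B), \eqref{max3} and \eqref{omega} give $\sup_{J\subseteq[0,Km_n]}|M_n(J)|=\oP(b_n)$ for every $K$. Hence $X_n(m_nt)/b_n\to q-t^\gamma$ locally uniformly in probability, and $H_n/m_n\to q^{1/\gamma}$ in probability.

Fix $K$ and $\varepsilon\le K$. By \eqref{central} and \eqref{omega},
\begin{equation}\label{early}
\PP\big(\text{a non-initial busy period longer than $\varepsilon m_n$ starts in }[-Km_n,Km_n]\big)\le C_{\varepsilon,K}\,\omega_n\to0.
\end{equation}
The lengths of the non-initial busy periods starting in $[-Km_n,Km_n]$ thus have maximum $\oP(m_n)$ and sum $\OP(m_n)$. So their $\ell^p$ norm is $\oP(m_n)$.

For the other busy periods, \eqref{count1}, \eqref{intensity} and \eqref{potter} give
\[
\limsup_{n\to\infty}\E N_n(Km_n,2Km_n)\le CK^{-\alpha},\qquad\E N_n(xm_n,2m_n)\le Cx^{-\alpha-\eta}\quad(x\le1).
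\]
The first bound and \eqref{early} show that $L_{n,1}/m_n$ is tight. Take $\eta<p-\alpha$. By the second bound, the busy periods that start outside $(-2m_n,2m_n)$ and have length at most $\varepsilon m_n$ contribute at most $C\varepsilon^{p-\alpha-\eta}$ to $\E\sum_j(L_{n,j}/m_n)^p$. It therefore suffices to prove coordinatewise convergence of $(L_{n,j}/m_n)_{j\ge1}$.

\subsection{One large customer per long busy period}
Put $U_i=S_i/g(T_i)$ if $|nT_i|\ge k_n$, and $U_i=0$ otherwise. Let $U_{(1)}\ge U_{(2)}\ge\cdots$ be the ranked values, followed by zeros. The $U_i$ are i.i.d., and $n\PP(U_1>xm_n)=\Lambda_n(xm_n)\to x^{-\alpha}$. By the Poisson limit theorem, $(U_{(j)}/m_n)_j$ converges coordinatewise in distribution to $(\Pi_j^{-1/\alpha})_j$. The proof is completed by the following lemma.

\begin{lemma}[Matching]\label{lem:match}
We have $\sup_j|L_{n,j}-U_{(j)}|=\oP(m_n)$.
\end{lemma}
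\begin{proof}
Fix $0<\varepsilon<\delta<x<1<K$. Call customer $i$ \emph{large} if $U_i>\delta m_n$. Write $u=nT_i$ and $I_u=[u-Km_n,u+Km_n]$. Call the customer \emph{regular} if
\begin{itemize}
\item[(R1)] $|u|\ge2Km_n$;
\item[(R2)] $\int_{I_u}|g(v/n)-g(u/n)|\dd v\le\varepsilon m_ng(u/n)$;
\item[(R3)] $|M_n(J)-S_i\ind_{\{u\in J\}}|\le\varepsilon m_ng(u/n)$ for all intervals $J\subseteq I_u$.
\end{itemize}

\emph{Step 1: with high probability all large customers are regular.} Their arrival times have mean measure
\[
\nu_n(\mathrm du)=\bar F(\delta m_ng(u/n))f(u/n)\ind_{\{|u|\ge k_n\}}\dd u.
\]
Its total mass is bounded by \eqref{intensity}. By \eqref{omega}, $\nu_n([-K'm_n,K'm_n])\to0$ for every $K'$. This takes care of (R1).

By the uniform convergence theorem there are $K'$ and $t_0>0$ such that (R2) holds whenever $K'm_n\le|u|\le t_0n$. On $\{|u|>t_0n\}$ we have $\nu_n(\mathrm du)\le C_{\delta,t_0}\,n^{-1}f(u/n)\dd u$, because $n\bar F(m_n)\le C$. If $t\ne0$ is a Lebesgue point of $g$, then (R2) holds at $u=nt$ for all large $n$, because $m_n/n\to0$. By dominated convergence, the set where (R2) fails has $\nu_n$-measure $o(1)$.

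For (R3), condition on $(T_i,S_i)$, with $u$ satisfying (R1). The condition involves only the other $n-1$ customers. Adding an independent customer to them changes the input on $I_u$ with probability at most $2Km_n/n$. By \eqref{max3}, (R3) fails with conditional probability at most $C_{\varepsilon,K}(\omega_n+m_n/n)=o(1)$. So the expected number of large customers that are not regular tends to zero.

\emph{Step 2: the busy period of a large customer.} Suppose that all large customers are regular, and that no busy period is longer than $Km_n$. Let $J$ be the busy period of a large customer $i$. Then $J\subseteq I_u$, and $J$ is not the initial busy period, by (R1). The work arriving in $J$ equals $|J|$, that is, $M_n(J)=d_n(J)$. By (R2) and (R3), $|S_i-|J|g(u/n)|\le2\varepsilon m_ng(u/n)$, so
\[
\big||J|-U_i\big|\le2\varepsilon m_n.
\]
Moreover, two large customers $i\ne j$ cannot share a busy period. If they did, with $g(T_j)\ge g(T_i)$ say, then (R3) for $i$ and the interval $\{nT_j\}$ would give $S_j\le\varepsilon m_ng(T_i)<\delta m_ng(T_j)$, a contradiction.

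\emph{Step 3: busy periods without a large customer.} By \eqref{count2} and \eqref{intensity},
\[
\limsup_{n\to\infty}\E N_n^{\delta m_n}(xm_n,2xm_n)\le Cx^{-2}\delta^{2-\alpha}.
\]
Together with \eqref{early}, this shows that with probability at least $1-Cx^{-2}\delta^{2-\alpha}-o(1)$, every non-initial busy period longer than $xm_n$ contains a large customer.

On the intersection of the events in the three steps, the large customers are matched with distinct busy periods, with an error of at most $2\varepsilon m_n$. All unmatched lengths and all unmatched $U_i$ are at most $xm_n$. Ranking is a contraction in $\ell^\infty$, so $\sup_j|L_{n,j}-U_{(j)}|\le2xm_n$. Now let $n\to\infty$, then $K\to\infty$, using the tightness of $L_{n,1}/m_n$ and $H_n/m_n$, and then $\delta\to0$. As $x$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{th:head}}\label{sec:head}
Part (b) follows from Theorem~\ref{th:main}(b), since $\PP(\Pi_1^{-1/\alpha}\ge q^{1/\gamma})=1-\exp(-q^{-\alpha/\gamma})$.

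The first claim of part (a) follows from Theorem~\ref{th:main}(a) once we exclude ties. Suppose that a later excursion has length exactly $H$, and let $r$ be a rational point in it. Its left endpoint $l$ and the value $H$ are determined by the path up to time $r$, and $Z(l+H)=\underline Z(r)$ with $l+H>r$. Given the path up to time $r$, this has probability zero, because the increments of $Z$ have densities. So $\PP(\zeta_1=H)=0$.

For the asymptotics we use the one-big-jump principle for heavy-tailed L\'evy processes (see \cite{HL}), and give the short argument that we need. Put $\lambda=q^{1/\gamma-\alpha}$, which tends to zero, and
\[
\tilde Z(t)=Z(q^{1/\gamma}t)/q=1+\tilde Y(t)-t^\gamma.
\]
The process $\tilde Y$ has the law of $Y(\lambda\,\cdot)$, so its jumps larger than $y$ occur at rate $\lambda c_\alpha y^{-\alpha}$. Let $\tilde H$ be the length of the first excursion of $\tilde Z$. Write $\Delta(s,v)=(s+v)^\gamma-s^\gamma$, which is increasing in $s\ge0$ and $v\ge0$.

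\emph{Late excursions.} Doob's inequality for $\exp(-\lambda^{-1/\alpha}\tilde Y)$ gives
\[
\PP(\tilde H\le1/2)\le\PP\Big(\inf_{t\le1}\tilde Y(t)\le-1/2\Big)\le\exp(1-\lambda^{-1/\alpha}/2)=o(\lambda).
\]
Fix $K\ge2$. By \eqref{count3} and scaling, an excursion of $\tilde Z$ longer than $1/2$ starts after time $K$ with probability at most $C\lambda K^{1-\alpha\beta}$.

\emph{One jump.} Fix a small $\rho>0$, and choose $\delta\le\rho$ with $\delta^{2-\alpha}\le\rho^3$. On $[0,K+2]$, write $\tilde Y$ as the sum of its jumps larger than $\delta$ and an independent remainder $\tilde R$. The remainder is a martingale with variance $C\lambda\delta^{2-\alpha}t$, plus a drift of order $\lambda\delta^{1-\alpha}$. By Kolmogorov's inequality, $\PP(\sup|\tilde R|>\rho)\le C_K\rho\lambda$ for small $\lambda$. Two jumps larger than $\delta$ occur with probability $o(\lambda)$. So outside an event of probability $C_K\rho\lambda+o(\lambda)$,
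\begin{equation}\label{onejump}
\big|\tilde Z(t)-(1-t^\gamma+y\ind_{\{t\ge r\}})\big|\le\rho\qquad\text{for }t\le K+2,
\end{equation}
where $r$ and $y$ are the time and the size of the only jump larger than $\delta$, and $y=0$ if there is none.

\emph{Upper bound.} Put $v_-=(1-\rho)^{1/\gamma}$ and $w=(3\rho)^{1/\gamma}$, so that $w<v_-$ for small $\rho$. Under \eqref{onejump} we have $\tilde H\ge v_-$. Suppose that a later excursion, starting at $s\in[v_-,K]$, is longer than $\tilde H$. Then $\tilde Z(s+v)\ge\tilde Z(s-)$ for $v\le v_-$, and hence
\[
y\ind_{\{s\le r\le s+v\}}\ge\Delta(s,v)-2\rho,\qquad0\le v\le v_-.
\]
Since $\Delta(s,w)\ge3\rho$, the choice $v=w$ shows that $r\in[s,s+w]$. The choice $v=v_-$ then gives $y\ge\Delta(r-w,v_-)-2\rho$. Therefore
\[
\limsup_{q\to\infty}\frac{\PP(\zeta_1>H)}\lambda\le c_\alpha\int_{v_-}^{K+w}\big(\Delta(r-w,v_-)-2\rho\big)^{-\alpha}\dd r+C_K\rho+CK^{1-\alpha\beta}.
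\]

\emph{Lower bound.} Put $v_+=(1+2\rho)^{1/\gamma}$. Suppose that $\sup|\tilde R|\le\rho$ and that there is exactly one jump larger than $\delta$, with $r\in[v_+,K]$ and $y>\Delta(r,v_+)+2\rho$. By \eqref{onejump}, $\tilde H<v_+$ and $\tilde Z>\tilde Z(r-)$ on $[r,r+v_+]$. So a later excursion is longer than $\tilde H$. Since $\tilde R$ is independent of the large jumps,
\[
\liminf_{q\to\infty}\frac{\PP(\zeta_1>H)}\lambda\ge c_\alpha\int_{v_+}^K\big(\Delta(r,v_+)+2\rho\big)^{-\alpha}\dd r.
\]
Letting $\rho\to0$ and then $K\to\infty$, both bounds tend to $c_\alpha\int_1^\infty\Delta(r,1)^{-\alpha}\dd r$.\qed

\section{Discussion}\label{sec:disc}
For every $\alpha\in(1,2)$ and every $\beta>0$ we have found the joint limit of the busy periods of the critical $\DG$ queue, together with the exact range of $\ell^p$ spaces in which the convergence holds. The results also give a rule for the head start. To make the first busy period the longest with probability close to one, the head start must be a large multiple of $a_n$ when $\alpha\beta>1$, and a large multiple of $b_n$ when $\alpha\beta\le1$. In the second case $b_n/a_n\to\infty$, although Theorem~\ref{th:process} has the same form on both sides of the transition. A limit theorem on compact time intervals can therefore miss the longest busy periods entirely.

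Two questions are not settled here. First, when $\alpha=2$ and $\beta\le1/2$, Theorem~\ref{th:process} applies but Theorem~\ref{th:main} does not. We expect that the ranked busy periods then depend on finer properties of the tail of $S$ than those recorded in (S). Second, we have not found the explicit formula for the maximum of $Z$ that was asked for in \cite{BHL2}. The tail of this maximum was determined by Profeta and Simon \cite{PS}. For $\alpha<2$ it decays with the exponent $1/\gamma-\alpha$ that also appears in Theorem~\ref{th:head}(a).

\end{document}
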